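\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ub}{\overline u}
\newcommand{\wb}{\overline w}
\newcommand{\jb}{\bar\jmath}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\CE}{\mathsf{CE}}
\newcommand{\lCE}{\overline{\mathsf{CE}}}
\newcommand{\calA}{\mathcal A}\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}\newcommand{\calI}{\mathcal I}
\newcommand{\calL}{\mathcal L}\newcommand{\calU}{\mathcal U}
\newcommand{\sfB}{\mathsf B}\newcommand{\sfC}{\mathsf C}
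\newcommand{\sfE}{\mathsf E}\newcommand{\sfM}{\mathsf M}
\newcommand{\sfQ}{\mathsf Q}\newcommand{\sfR}{\mathsf R}
\newcommand{\sfS}{\mathsf S}
\newcommand{\sfa}{\mathsf a}\newcommand{\sfs}{\mathsf s}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\skp}{\langle}{\rangle}

\title{EDP convergence to nonlinear Dirichlet-to-Neumann evolutions\\[4pt]
\large without bounds on the densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heinze, Peletier and Schlichting obtained the Dirichlet-to-Neumann evolution from a fast linear diffusion coupled to a boundary reservoir. They proved a lower limit inequality for the energy-dissipation functionals along uniformly positive and uniformly bounded densities. We prove full $\Gamma$-convergence, with no such bounds and for nonlinear diffusion. The main hypothesis is that the mobility is a log-concave function of the chemical potential. It admits the Boltzmann entropy with every mobility $u^\beta$, $\beta>0$, as well as models with volume exclusion, and it cannot simply be omitted. The limit is given by a stationary cell problem. We show that it has $R$-$R^*$ form, satisfies the chain rule, and determines a unique evolution for every datum of finite energy. For zero-range mobilities, including the linear one, we solve the cell problem: the dual dissipation potential is a $\cosh$ integral against the jump kernel of the boundary process. In dimension at least two, no other mobility of our class leads to an integral over pairs of boundary points.

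\smallskip\noindent
\textbf{Keywords:} Dirichlet-to-Neumann operator $\cdot$ EDP convergence $\cdot$ nonlinear diffusion $\cdot$ cell problem $\cdot$ chain rule
\end{abstract}

\section{Introduction}

This paper concerns the passage, at the level of gradient structures, from a fast diffusion inside a domain to a nonlocal evolution on its boundary. It draws on three lines of work.

The first is the study of limits of gradient systems through the energy-dissipation principle (EDP). Arnrich, Mielke, Peletier, Savar\'e and Veneroni~\cite{AMPSV} derived a reaction from a diffusion by means of a cell problem on an interval, whose $\cosh$ structure was found in~\cite{LMPR}. Recently Heinze, Peletier and Schlichting~\cite{HPS} replaced the interval by a bounded domain and arrived at the Dirichlet-to-Neumann evolution. They treat linear diffusion with densities confined to a fixed interval $[c,C]\subset(0,\infty)$, and prove a lower limit inequality and an $R$-$R^*$ splitting of the cell formula. They leave open the removal of the bounds, the chain rule, the absence of a duality gap in the saddle-point formula suggested by~\cite{Mielke}, and the relation to integrals of $\cosh$ type. We settle these four questions and prove the matching upper limit.

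\medskip
The second is nonlinear diffusion. Stationary cell problems describe current fluctuations of lattice gases~\cite{BD}, and Bertini, De Sole, Gabrielli, Jona-Lasinio and Landim~\cite{BDGJL} gave a concavity condition under which stationary profiles are optimal. The closest EDP result is due to Frenzel and Mielke~\cite{FM}, for a one-dimensional membrane. Their lower limit uses a convexifying change of variables, as ours does. Their recovery sequences require a dissipation functional that is convex in the density; for the Boltzmann entropy and mobility $u^\beta$ this leaves only $\beta=1$. We work in any dimension and do not assume this convexity. Two tools replace it. One is a weighted estimate for the time regularization of Landes~\cite{Landes}, which gives the chain rule. The other is $L^1$-contraction for a controlled equation, which Fehrman and Gess~\cite{FG} used to approximate paths of the zero-range process; see also~\cite{FGH,GH}.

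\medskip
The third is the description of the Dirichlet-to-Neumann operator as the generator of a jump process~\cite{Hsu}, whose Dirichlet form is given by the Doob--Na\"im formula~\cite{Doob,KM}. Jump processes have $\cosh$ gradient structures of their own~\cite{PRST,HRT}, built from pairs of points. We determine for which mobilities the cell problem produces a structure of this kind. For convergence of solutions of the linear heat equation in a related fast-diffusion limit, see~\cite{FIK}.

\subsection{The nonlinear evolution and its cell formula}

Let $\Omega\subset\R^d$ be a bounded connected smooth open set with boundary $\Gamma$. As in~\cite{HPS}, $\pi$ and $\omega$ are measures on $\Omega$ and $\Gamma$, identified with their densities, with $\log\pi\in C^1(\overline\Omega)$ and $\log\omega\in C(\Gamma)$. \emph{All integrals and Lebesgue norms over $\Omega$ and $\Gamma$ refer to $\pi$ and $\omega$}, and we omit these measures from the notation. The words harmonic and divergence-free refer to the operator $\Div(\pi\,\cdot)$. We write $\calU f$ for the harmonic extension of $f\in H^{1/2}(\Gamma)$ and put $\sfQ(f,g)\coloneqq\int_\Omega\nabla\calU f\cdot\nabla\calU g$.

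The model consists of an energy density $E$, a mobility $m$ and a pressure $P$.

\begin{assumption}\label{ass}
Let $K=[0,\infty)$ or $K=[0,1]$, with interior $K^\circ$.
\begin{enumerate}[label=(\roman*),nosep]
\item $P$ is an increasing homeomorphism of $K$, of class $C^2$ with $P'>0$ on $K^\circ$.
\item $m=\sigma\circ P$, where $\sigma\colon K\to[0,\infty)$ is concave and Lipschitz, vanishes on $\partial K$, and is positive and $C^2$ on $K^\circ$.
\item $E\in C(K)$ satisfies $mE''=P'$ on $K^\circ$ and $\min E=0$.
\end{enumerate}
\end{assumption}

We fix a Lipschitz constant $L\ge1$ of $\sigma$ and set
\[
F\coloneqq E'\circ P^{-1},\qquad \Phi(w)\coloneqq\int_0^w\sigma(r)^{-1/2}\dd r .
\]
Since $F'=1/\sigma$, both $F$ and $E'$ map $K^\circ$ onto $\R$. Hence $E$ vanishes at exactly one point $u_\circ\in K^\circ$, and is superlinear if $K$ is unbounded.

The quantity $\sigma'(P(u))=m'/(mE'')$ is the derivative of $\log m$ with respect to the chemical potential $E'$. Concavity of $\sigma$ thus means that $m$ is log-concave in the chemical potential; this is the condition of~\cite{BDGJL}. The Boltzmann entropy $u\log u-u+1$ is admissible with $m=u^\beta$ for every $\beta>0$. Then $P=u^\beta/\beta$ and $\sigma(w)=\beta w$, and $\beta=1$ is the model of~\cite{HPS}. The entropy $u\log u+(1-u)\log(1-u)+\log2$ is admissible with a suitable multiple of $u^\alpha(1-u)^\beta$ for all $\alpha,\beta>0$, because then $\sigma'(P(u))=\alpha(1-u)-\beta u$.

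Given positive $\kappa_\eps\in C(\Gamma)$ with $\min\kappa_\eps\to\infty$ as $\eps\to0$, at any rate, we consider
\begin{equation}\label{eq:eps}
\eps\pi\,\partial_tu=\Div(\pi\nabla P(u))\ \text{ in }\Omega,\qquad
\partial_t\ub=-\frac\pi\omega\,\partial_nP(u)=\kappa_\eps\bigl(P(\tr u)-P(\ub)\bigr)\ \text{ on }\Gamma .
\end{equation}
The choice in~\cite{HPS} is $\kappa_\eps=(\pi/\eps\omega)^{1/2}$. The expected limit is
\begin{equation}\label{eq:DtN}
\partial_t\ub=-\frac\pi\omega\,\partial_n\,\calU\bigl(P(\ub)\bigr).
\end{equation}
In the variable $w=P(u)$, the interior dissipation of a state with flux $J\pi$ is the \emph{action}
\[
\calA(w,J)\coloneqq\frac12\int_\Omega\frac{|J|^2+|\nabla w|^2}{\sigma(w)},\qquad \calI(w)\coloneqq\calA(w,0).
\]
Here $0/0=0$, and $\calA=\infty$ unless $w\in W^{1,1}(\Omega;K)$ and $J\in L^1(\Omega;\R^d)$. The \emph{cell formula} is
\begin{equation}\label{eq:cell}
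\sfM(\wb,\jb)\coloneqq\inf\bigl\{\calA(w,J):\ \tr w=\wb,\ J\text{ divergence-free with normal trace }\jb\bigr\}.
\end{equation}
The limit energy, dissipation and energy-dissipation functional are
\begin{equation}\label{eq:limit}
\sfE(\ub)\coloneqq\int_\Gamma E(\ub),\qquad
\calD^0_T(\ub)\coloneqq\int_0^T\sfM(P(\ub_t),\jb_t)\dd t,\qquad
\calL^0_T(\ub)\coloneqq\sfE(\ub_T)-\sfE(\ub_0)+\calD^0_T(\ub),
\end{equation}
where $\jb_t=\partial_t\ub_t$ in the sense of Definition~\ref{def:lCE}. The corresponding functionals $\calE^\eps,\calD^\eps_T,\calL^\eps_T$ for~\eqref{eq:eps} are defined in Section~\ref{sec:eps}.

\subsection{Main results}

Assumption~\ref{ass} is in force throughout, except in Proposition~\ref{prop:counter}.

\begin{result}[EDP convergence]\label{res:EDP}
Every sequence of curves with $\eps\to0$ along which $\sup_t\calE^\eps_t$ and $\calD^\eps_T$ are bounded has a subsequence such that $\ub^\eps_t\rightharpoonup\ub_t$ in $L^1(\Gamma)$ for all $t$, and
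\[
\liminf\calE^\eps_t\ge\sfE(\ub_t),\qquad\liminf\calD^\eps_T\ge\calD^0_T(\ub).
\]
Conversely, every $\ub$ with $\sfE(\ub_0)+\calD^0_T(\ub)<\infty$ is the limit of such curves with well-prepared initial data and with $\calD^\eps_T\to\calD^0_T(\ub)$ and $\calL^\eps_T\to\calL^0_T(\ub)$.
\end{result}

This combines Theorems~\ref{thm:comp}, \ref{thm:liminf} and~\ref{thm:limsup}. The second result says that the limit is a gradient structure for~\eqref{eq:DtN}.

\begin{result}[Gradient structure]\label{res:GS}
Where it is finite, the cell formula is the sum of a dissipation potential $\sfR$ and the relaxation of the slope $\sfR^*(\cdot,-\mathrm D\sfE)$. The dual $\sfR^*$ is given by a saddle-point formula without duality gap. For curves with finite initial energy one has $\calL^0_T\ge0$, with equality exactly for the weak solutions of~\eqref{eq:DtN}. Each datum of finite energy has exactly one such solution.
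\end{result}

The precise statements are Theorems~\ref{thm:chain}, \ref{thm:sol} and~\ref{thm:split}. For the last result, let $\sfC^*(\zeta)\coloneqq4(\cosh(\zeta/2)-1)$ and let $k$ be the jump kernel of $\sfQ$, see~\eqref{eq:DN}.

\begin{result}[The $\cosh$ formula and its rigidity]\label{res:cosh}
If $\sigma(w)=\beta w$ for some $\beta>0$, then
\begin{equation}\label{eq:cosh}
\sfR^*(\wb,\eta)=\frac1{2\beta}\iint_{\Gamma\times\Gamma}\sqrt{\wb(x)\wb(x')}\;\sfC^*\bigl(\beta(\eta(x)-\eta(x'))\bigr)\,k(x,x').
\end{equation}
If $d\ge2$ and $\sigma$ is not of this form, then $\sfR^*$ has no representation as an integral over pairs of boundary points.
\end{result}

See Theorems~\ref{thm:cosh} and~\ref{thm:rigid}. The condition $\sigma(w)=\beta w$ is the zero-range relation $m=\beta P$ and leaves $P$ arbitrary.

\section{The bulk--boundary gradient systems}\label{sec:eps}

\begin{definition}[Continuity equation]
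We write $(u,\ub,J,j)\in\CE^\eps_T$ if $u$ and $\ub$ are weakly continuous curves on $[0,T]$ in $L^1(\Omega;K)$ and $L^1(\Gamma;K)$, the fluxes $J$ and $j$ are integrable on $(0,T)\times\Omega$ and $(0,T)\times\Gamma$, $\partial_t\ub=j$, and
\begin{equation}\label{eq:CE}
\eps\int_\Omega(u_t-u_s)\xi+\int_\Gamma(\ub_t-\ub_s)\xi=\int_s^t\!\!\int_\Omega J\cdot\nabla\xi
\end{equation}
for all $s\le t$ and all Lipschitz functions $\xi$ on $\overline\Omega$.
\end{definition}

The exchange across $\Gamma$ has the dual potential $\int_\Gamma\kappa_\eps\sfa\,\sfC^*$, with the weight $\sfa$ that produces the exchange law in~\eqref{eq:eps}. For $r,r'\in K^\circ$ and $\zeta=F(r)-F(r')$, this weight and the associated slope are
\[
\sfa(r,r')\coloneqq\frac{r-r'}{2\sinh(\zeta/2)},\qquad
\sfs(r,r')\coloneqq\sfa(r,r')\,\sfC^*(\zeta)=2(r-r')\tanh(\zeta/4),
\]
with $\sfa(r,r)\coloneqq\sigma(r)$. If $r$ or $r'$ lies in $\partial K$, we set $\sfa\coloneqq0$ and $\sfs\coloneqq2|r-r'|$. For $\sigma(w)=w$ these are the functions $\sqrt{rr'}$ and $2(\sqrt r-\sqrt{r'})^2$ used in~\cite{HPS}. In general $|\zeta|\ge L^{-1}|\log(r/r')|$, and the concavity of $\tanh$ on $[0,\infty)$ gives
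\begin{equation}\label{eq:s}
\sfs(r,r')\ge\tfrac2L\bigl(\sqrt r-\sqrt{r'}\bigr)^2 .
\end{equation}

\begin{definition}[Energy-dissipation functional]
Let $\sfC$ be the conjugate of $\sfC^*$. For a curve in $\CE^\eps_T$ put $w=P(u)$, evaluate $\sfa$ and $\sfs$ at $(\tr w,P(\ub))$, and define
\begin{gather*}
\calE^\eps_t\coloneqq\eps\int_\Omega E(u_t)+\sfE(\ub_t),\qquad
D^\eps(t)\coloneqq\calA(w_t,J_t)+\int_\Gamma\Bigl[\kappa_\eps\sfa\,\sfC\Bigl(\frac{j_t}{\kappa_\eps\sfa}\Bigr)+\kappa_\eps\sfs\Bigr],\\
\calD^\eps_t\coloneqq\int_0^tD^\eps(r)\dd r,\qquad\calL^\eps_t\coloneqq\calE^\eps_t-\calE^\eps_0+\calD^\eps_t .
\end{gather*}
Where $\sfa=0$, the term containing $\sfC$ is $0$ if $j=0$ and $\infty$ otherwise. A curve with $\calE^\eps_0<\infty$ and $\calL^\eps_t\le0$ for all $t$ is an \emph{EDI-solution}. A family has \emph{well-prepared} initial data if $\ub^\eps_0\rightharpoonup\ub_0$ in $L^1(\Gamma)$ and $\calE^\eps_0\to\sfE(\ub_0)<\infty$.
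\end{definition}

Our recovery sequences will solve~\eqref{eq:eps} with an additional control $g$ in the interior flux.

\begin{lemma}[The controlled problem]\label{lem:control}
Let $I\subset K^\circ$ be a compact interval, and let $B\colon\R\to\R$ be Lipschitz with $B^2\le m$ on $I$ and $B=0$ outside $I$. Let $g\in L^2((0,T)\times\Omega;\R^d)$. For each $\eps>0$ and all initial data with values in $I$ there is a curve in $\CE^\eps_T$ with values in $I$ such that $u\in L^2(0,T;H^1)\cap H^1(0,T;(H^1)^*)$ and
\begin{equation}\label{eq:control}
J=-\nabla P(u)+B(u)g,\qquad j=\kappa_\eps\bigl(P(\tr u)-P(\ub)\bigr).
\end{equation}
It satisfies $\calL^\eps_t\le\frac12\norm g_2^2$ for all $t$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the projection of $\R$ onto $I$. Given $v\in Y\coloneqq L^2(0,T;H^{3/4}(\Omega))$, solve $\partial_t\ub=j\coloneqq\kappa_\eps(P(\Pi\tr v)-P(\ub))$ pointwise on $\Gamma$. The solution stays in $I$. Next solve the linear parabolic problem
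\[
\eps\skp{\partial_tu,\varphi}=\int_\Omega\bigl(-P'(\Pi v)\nabla u+B(v)g\bigr)\cdot\nabla\varphi-\int_\Gamma j\varphi,\qquad\varphi\in H^1(\Omega).
\]
The solutions are bounded in $L^2(0,T;H^1)\cap H^1(0,T;(H^1)^*)$ independently of $v$, so they lie in a compact subset of $Y$. If $v_n\to v$ in $Y$, the coefficients and $j_n$ converge boundedly in measure. Hence $v\mapsto u$ is continuous, by uniqueness for the linear problem, and Schauder's theorem gives a fixed point. For it, $B(u)=0$ where $u>\max I$, and $j\ge0$ where $\tr u>\max I$. Testing with $(u-\max I)^+$ gives $u\le\max I$. Likewise $u\ge\min I$, and~\eqref{eq:control} follows.

With $\zeta=E'(\tr u)-E'(\ub)$, testing with $E'(u)$ gives $\frac{\mathrm d}{\mathrm dt}\calE^\eps_t=\int_\Omega J\cdot\nabla w/\sigma(w)-\int_\Gamma j\zeta$. Since $j=\kappa_\eps\sfa\,(\sfC^*)'(\zeta)$, the boundary integrand of $D^\eps$ equals $j\zeta$. Therefore
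\[
\calL^\eps_t=\frac12\int_0^t\!\!\int_\Omega\frac{|J+\nabla w|^2}{\sigma(w)}\le\frac12\norm g_2^2.\qedhere
\]
\end{proof}

The following is the usual computation behind $L^1$-contraction, compare~\cite{Otto,FG}. We write $\sgn_\theta(r)\coloneqq\max\{-1,\min\{1,r/\theta\}\}$.

\begin{lemma}\label{lem:Kato}
Let $B$ and $g$ be as above. For $i=1,2$ let $u_i\in L^2(0,T;H^1)$ take values in a compact subset of $K^\circ$. Suppose that $J_i=-\nabla P(u_i)+B(u_i)g$ a.e.\ on $\{|u_1-u_2|<\theta_0\}$ for some $\theta_0>0$. Then for every $t$
\[
\limsup_{\theta\to0}\int_0^t\!\!\int_\Omega(J_1-J_2)\cdot\nabla\sgn_\theta(u_1-u_2)\le0 .
\]
\end{lemma}

\begin{proof}
Put $e=u_1-u_2$. The integrand vanishes a.e.\ outside $\{|e|<\theta\}$. On that set, since $P'$ is locally Lipschitz and positive, it is at most
\[
\theta^{-1}\bigl(-c|\nabla e|^2+C\theta(|\nabla u_2|+|g|)|\nabla e|\bigr)\le C'\theta\bigl(|\nabla u_2|^2+|g|^2\bigr).\qedhere
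\]
\end{proof}

\section{Compactness and the lower limit}

\subsection{The action and the limit continuity equation}

A field $J\in L^1(\Omega;\R^d)$ is divergence-free if $\int_\Omega J\cdot\nabla\xi=0$ for all $\xi\in C_c^\infty(\Omega)$. By cutting off and mollifying, this extends to Lipschitz functions vanishing on $\Gamma$. So $\skp{\jb,\eta}\coloneqq\int_\Omega J\cdot\nabla\xi$, with $\xi$ any Lipschitz extension of $\eta$, defines the \emph{normal trace} $\jb\in C^1(\Gamma)^*$, of norm at most $C\norm J_1$.

For $w\in W^{1,1}(\Omega)$, almost every $x\in\Gamma$ is a Lebesgue point: the mean of $|w-\tr w(x)|$ over $\Omega\cap B_r(x)$ tends to zero with $r$, see~\cite[Section~5.3]{EG}. In particular, traces commute with continuous functions whenever the composition is again in $W^{1,1}$.

Whenever $\calA(w,J)<\infty$ we use the notation
\begin{equation}\label{eq:Zpq}
Z\coloneqq\sqrt{\sigma(w)},\qquad\nabla w=Zp,\qquad J=Zq,\qquad p=q=0\text{ on }\{Z=0\},
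\end{equation}
so that $\calA=\frac12\norm p_2^2+\frac12\norm q_2^2$. The chain rule, applied to Lipschitz approximations of the outer functions, shows that $\Phi(w)$, $\sqrt w$ and $Z$ belong to $H^1(\Omega)$, with
\begin{equation}\label{eq:H1}
\nabla\Phi(w)=p,\qquad|\nabla\sqrt w|+|\nabla Z|\le L|p| .
\end{equation}
Friedrichs' inequality for $\sqrt w$, together with $Z^2\le Lw$, yields
\begin{equation}\label{eq:Fried}
\norm{\sqrt w}_{H^1}^2+\norm w_{W^{1,1}}+\norm J_1\le C\bigl(\calA(w,J)+\norm{\tr w}_1\bigr).
\end{equation}
Finally, $\calA$ is jointly convex in $(w,J)$, because $\sigma$ is concave.

\begin{lemma}[Compactness at bounded action]\label{lem:static}
If $\calA(w_n,J_n)+\norm{\tr w_n}_1$ is bounded, then along a subsequence $w_n\to w$ in $L^1(\Omega)$, $\tr w_n\to\tr w$ in $L^1(\Gamma)$, $J_n\rightharpoonup J$ in $L^1(\Omega)$, and $\calA(w,J)\le\liminf\calA(w_n,J_n)$.
\end{lemma}

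\begin{proof}
By~\eqref{eq:Fried} we may assume that $\sqrt{w_n}$ converges weakly in $H^1$. Then it converges strongly in $L^2(\Omega)$, and its trace converges strongly in $L^2(\Gamma)$. Hence $Z_n\to Z$ in $L^2$. If $p_n\rightharpoonup p'$ and $q_n\rightharpoonup q'$ in $L^2$, then $\nabla w=Zp'$ and $J_n\rightharpoonup Zq'$ in $L^1$. Weak lower semicontinuity of the norm gives the inequality.
\end{proof}

It follows that the infimum in~\eqref{eq:cell} is attained when finite. Also, the sets $\{\sfM\le c,\ \norm\wb_1\le N\}$ are compact and metrizable for the strong topology in $\wb$ and the weak-$*$ topology in $\jb$.

The next two estimates take over the role of the pointwise bounds in~\cite{HPS}. Their common feature is the arbitrarily small factor in front of the action.

\begin{lemma}\label{lem:small}
Let $\delta>0$.
\begin{enumerate}[label=(\alph*),nosep]
\item Every $\eta\in C^1(\Gamma)$ has a Lipschitz extension $\xi$ such that for all $(w,J)$ of finite action
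\[\int_\Omega|J||\nabla\xi|\le\delta\calA(w,J)+C_{\delta,\eta}\norm{\tr w}_1 .\]
\item If $\calI(w)<\infty$ and $\ub\in L^1(\Gamma;K)$ with $\norm\ub_1\le M$, then
\[\norm{\tr w}_1\le\delta\calI(w)+12\norm[\big]{\sqrt{\tr w}-\sqrt{P(\ub)}}_2^2+C_{\delta,M}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $z=\sqrt w$ and $\varrho=\dist(\cdot,\Gamma)$.

(a) For $0<h\le1$ we have the Hardy inequality
\[
\int_\Omega\frac{z^2}{(\varrho+h)^2}\le C\int_\Omega|\nabla z|^2+\frac Ch\int_\Gamma z^2
\]
with $C$ independent of $h$. Away from $\Gamma$ this is Friedrichs' inequality. Near $\Gamma$ it follows in normal coordinates from $\int_0^\ell z^2(\varrho+h)^{-2}\dd\varrho\le2z(0)^2/h+4\int_0^\ell|z'|^2\dd\varrho$, which is an integration by parts. Take an extension $\xi_0\in C^1(\overline\Omega)$ of $\eta$ and set $\xi=\xi_0h^\theta(\varrho+h)^{-\theta}$ with $0<\theta<1$. Then
\[
(\varrho+h)|\nabla\xi|\le\theta\norm{\xi_0}_\infty+Ch^\theta\norm{\nabla\xi_0}_\infty\eqqcolon\delta' .
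\]
Using $|J|\le\sqrt L\,z|q|$, we obtain $\int_\Omega|J||\nabla\xi|\le C\delta'(\calA(w,J)+h^{-1}\norm{\tr w}_1)$. Choose first $\theta$ and then $h$ small.

(b) The set $\Gamma_N=\{P(\ub)>N^2\}$ has measure tending to zero as $N\to\infty$, uniformly for $\norm\ub_1\le M$. The trace maps $H^1(\Omega)$ into $L^r(\Gamma)$ for some $r>2$. So H\"older's inequality gives $\norm{\tr z}_{L^2(\Gamma_N)}\le\theta_N(\norm{\nabla z}_2+\norm{\tr z}_2)$ with $\theta_N\to0$. Consequently
\[
\norm{\tr z}_2\le\theta_N\bigl(\norm{\nabla z}_2+\norm{\tr z}_2\bigr)+\norm[\big]{\tr z-\sqrt{P(\ub)}}_2+N\omega(\Gamma)^{1/2}.
\]
Take $N$ large, absorb the trace term and square.
\end{proof}

\begin{definition}[Limit continuity equation and lifts]\label{def:lCE}
Let $\ub\colon[0,T]\to L^1(\Gamma;K)$ be weakly continuous. We write $\ub\in\lCE_T$ if there are $\jb_t\in C^1(\Gamma)^*$ such that, for each $\eta\in C^1(\Gamma)$, the function $t\mapsto\int_\Gamma\ub_t\eta$ is absolutely continuous with derivative $\skp{\jb_t,\eta}$ a.e.

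A \emph{lift} of $\ub$ is a pair $(w,J)\in L^1(0,T;W^{1,1}(\Omega)\times L^1(\Omega;\R^d))$ such that $\int_0^T\calA(w_t,J_t)\dd t<\infty$, $\tr w_t=P(\ub_t)$ for a.e.\ $t$, and~\eqref{eq:CE} holds with $\eps=0$.
\end{definition}

By separability, $\jb_t$ is determined for a.e.\ $t$, and the integrand in~\eqref{eq:limit} is measurable by the remark after Lemma~\ref{lem:static}. We put $\calD^0_T=\infty$ outside $\lCE_T$. Then
\begin{equation}\label{eq:lift}
\calD^0_T(\ub)=\min\Bigl\{\int_0^T\calA(w_t,J_t)\dd t:\ (w,J)\text{ a lift of }\ub\Bigr\},\qquad\min\emptyset\coloneqq\infty .
\end{equation}
Indeed, a lift is a competitor in~\eqref{eq:cell} at almost every time. Conversely, if $\calD^0_T(\ub)<\infty$, the minimizers in~\eqref{eq:cell} form a multifunction of $t$ with measurable graph in the separable space $W^{1,1}\times L^1$. It has a measurable selection~\cite[Theorem~III.22]{CV}, which is integrable by Lemma~\ref{lem:small}(b) and~\eqref{eq:Fried}.

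\subsection{Compactness}

In this subsection and the next, $\eps$ runs through a sequence tending to zero, and $(u^\eps,\ub^\eps,J^\eps,j^\eps)\in\CE^\eps_T$ satisfies
\begin{equation}\label{eq:bounds}
\calD^\eps_T+\sup_t\calE^\eps_t\le C_0 .
\end{equation}

\begin{theorem}[Result~\ref{res:EDP}, compactness]\label{thm:comp}
We have $\sup_t\eps\norm{u^\eps_t}_1\to0$. There are a subsequence and a weakly continuous curve $\ub$ such that
\[
\ub^\eps_t\rightharpoonup\ub_t\ \text{ in }L^1(\Gamma)\text{ for all }t,\qquad\tr w^\eps\to P(\ub)\ \text{ in }L^1((0,T)\times\Gamma).
\]
For each $\eta\in C^1(\Gamma)$ the function $t\mapsto\int_\Gamma\ub_t\eta$ is absolutely continuous.
\end{theorem}

\begin{proof}
Either $K$ is bounded or $E$ is superlinear. In both cases the energy bound gives the first claim, and places all $\ub^\eps_t$ in one weakly compact subset of $L^1(\Gamma)$. By~\eqref{eq:s},
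\begin{equation}\label{eq:gap}
\norm[\big]{\sqrt{\tr w^\eps_t}-\sqrt{P(\ub^\eps_t)}}_2^2\le\frac{L\,D^\eps(t)}{2\min\kappa_\eps}.
\end{equation}
Lemma~\ref{lem:small}(b) therefore shows that, for each $\delta>0$ and all small $\eps$,
\begin{equation}\label{eq:UI}
\norm{\tr w^\eps_t}_1\le\delta D^\eps(t)+C_\delta\qquad\text{for a.e. }t .
\end{equation}
Insert the extension of Lemma~\ref{lem:small}(a) into~\eqref{eq:CE}, and use~\eqref{eq:UI} with a sufficiently small parameter. For every $\delta>0$ this gives
\[
\Bigl|\int_\Gamma(\ub^\eps_t-\ub^\eps_s)\eta\Bigr|\le\delta\int_s^tD^\eps+C_{\delta,\eta}(t-s)+o(1),
\]
uniformly in $s\le t$ as $\eps\to0$. The Arzel\`a--Ascoli argument now yields a subsequence converging weakly at every time to a weakly continuous curve. Summing over finitely many disjoint intervals, we obtain $\sum_i|\int_\Gamma(\ub_{t_i}-\ub_{s_i})\eta|\le\delta C_0+C_{\delta,\eta}\sum_i(t_i-s_i)$. This proves absolute continuity.

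Fix $N$ and a time $t$ outside a null set, and consider any further subsequence along which $D^\eps(t)\le N$. By~\eqref{eq:UI} and Lemma~\ref{lem:static}, the traces $\tr w^\eps_t$ are precompact in $L^1(\Gamma)$. If they converge to $\wb$, then~\eqref{eq:gap} gives $\ub^\eps_t\to P^{-1}(\wb)$ in measure, so $\wb=P(\ub_t)$. Since $|\{D^\eps>N\}|\le C_0/N$, it follows that $\norm{\tr w^\eps_t-P(\ub_t)}_1\to0$ in measure on $(0,T)$. By~\eqref{eq:UI} the functions $t\mapsto\norm{\tr w^\eps_t}_1$ are uniformly integrable, and Vitali's theorem completes the proof.
\end{proof}

\subsection{The lower limit inequality}

The interior variables may oscillate or concentrate in time. We therefore average them over short intervals before passing to the limit.

\begin{theorem}[Result~\ref{res:EDP}, lower limit]\label{thm:liminf}
The limit in Theorem~\ref{thm:comp} belongs to $\lCE_T$, and
\[
\liminf\calD^\eps_T\ge\calD^0_T(\ub),\qquad\liminf\calE^\eps_t\ge\sfE(\ub_t)\quad\text{for all }t .
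\]
For well-prepared initial data, $\liminf\calL^\eps_T\ge\calL^0_T(\ub)$.
\end{theorem}

\begin{proof}
The inequality for the energy follows from $E\ge0$ and convexity. Pass to a subsequence that realizes $\liminf\calD^\eps_T$ and along which $D^\eps\dd t$ converges narrowly to a measure $\nu$ on $[0,T]$. Let $\nu'$ be the density of its absolutely continuous part.

Fix $s<t$. By~\eqref{eq:UI} and~\eqref{eq:Fried} we may form the average of $(w^\eps,J^\eps)$ over $(s,t)$, and by Jensen's inequality its action is at most the average of $D^\eps$. Lemma~\ref{lem:static}, Theorem~\ref{thm:comp} and~\eqref{eq:CE} give a limit $(w_{s,t},J_{s,t})$ with
\[
\calA(w_{s,t},J_{s,t})\le\frac{\nu([s,t])}{t-s},\qquad
\tr w_{s,t}=\frac1{t-s}\int_s^tP(\ub_r)\dd r,\qquad
\int_\Omega J_{s,t}\cdot\nabla\xi=\int_\Gamma\frac{\ub_t-\ub_s}{t-s}\,\xi
\]
for all Lipschitz $\xi$.

Let $(\eta_i)$ be dense in $C^1(\Gamma)$. Almost every $s$ is a Lebesgue point of $P(\ub)\in L^1(0,T;L^1(\Gamma))$, and a point of differentiability of $\nu$ and of all functions $\int_\Gamma\ub_s\eta_i$. For such $s$ let $t\downarrow s$ and apply Lemma~\ref{lem:static} again. We obtain a pair with action at most $\nu'(s)$, with trace $P(\ub_s)$, and with a divergence-free flux whose normal trace satisfies $\skp{\jb_s,\eta_i}=\frac{\mathrm d}{\mathrm ds}\int_\Gamma\ub_s\eta_i$ for all $i$. By~\eqref{eq:Fried}, $\norm{\jb_s}\le C(\nu'(s)+\norm{P(\ub_s)}_1)$, which is integrable. So the integrated identity extends from the $\eta_i$ to $C^1(\Gamma)$, and $\ub\in\lCE_T$. Finally, $\sfM(P(\ub_s),\jb_s)\le\nu'(s)$ gives $\calD^0_T(\ub)\le\nu([0,T])=\lim\calD^\eps_T$.
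\end{proof}

\section{The chain rule and the upper limit}

The continuity equation is linear in $\ub$, while the action is convex in $w$. Convolution in time respects both facts but destroys the relation $\tr w=P(\ub)$. This is the difficulty addressed in this section.

\subsection{Renormalization and the chain rule}

We extend functions on $\Omega$ to a neighbourhood of $\overline\Omega$ by reflection along the normals. We write $\psi^\delta\coloneqq\rho_\delta*\psi\in C^\infty(\overline\Omega)$, with a standard mollifier $\rho_\delta$. Part~(a) below is a commutator estimate in the style of~\cite{DL}.

\begin{lemma}[Weighted test functions]\label{lem:test}
Let $Z\in H^1(\Omega)$ and $\psi\in W^{1,1}_{\rm loc}(\Omega)\cap L^\infty(\Omega)$ with $Z\nabla\psi\in L^2$.
\begin{enumerate}[label=(\alph*),nosep]
\item If $\psi\in W^{1,1}(\Omega)$, then $Z\nabla\psi^\delta\rightharpoonup Z\nabla\psi$ in $L^2$, and
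$\norm{Z\nabla\psi^\delta}_2\le C(\norm{Z\nabla\psi}_2+\norm\psi_\infty\norm{\nabla Z}_2)$.
\item If $Z\psi\in H^1_0(\Omega)$ and $J=Zq$ is divergence-free with $q\in L^2$, then $\int_\Omega J\cdot\nabla\psi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the product rule $Z\psi\in H^1$, and
\[
Z(x)\nabla\psi^\delta(x)=\nabla(Z\psi)^\delta(x)+\int_{\R^d}\bigl(Z(x)-Z(x-x')\bigr)\psi(x-x')\nabla\rho_\delta(x')\dd x'.
\]
The last term has $L^2$-norm at most $C\norm\psi_\infty\norm{\nabla Z}_2$. This is the bound in~(a), and weak convergence follows because $\nabla\psi^\delta\to\nabla\psi$ a.e.

For~(b) take cut-offs $\chi_h$ with $|\nabla\chi_h|\le1/h$ that vanish where $\varrho=\dist(\cdot,\Gamma)<h$ and equal $1$ where $\varrho>2h$. By~(a), $\int_\Omega J\cdot\nabla(\chi_h\psi)=0$. Hardy's inequality gives $Z\psi/\varrho\in L^2$, so $Z\psi\nabla\chi_h\to0$ in $L^2$ as $h\to0$.
\end{proof}

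The next proposition extends the integration-by-parts formula of Alt and Luckhaus~\cite{AL} to lifts, whose flux is merely integrable.

\begin{proposition}[Renormalization]\label{prop:ren}
Let $(w,J)$ be a lift of $\ub$. Let $G\in C^1(K)$ with $G'$ compactly supported in $K^\circ$, and let $S'=G\circ P$. Then for all $s\le t$ and all Lipschitz $\varphi$
\begin{equation}\label{eq:ren}
\int_s^t\!\!\int_\Omega J\cdot\nabla\bigl(G(w)\varphi\bigr)=\int_\Gamma\bigl(S(\ub_t)-S(\ub_s)\bigr)\varphi .
\end{equation}
\end{proposition}

\begin{proof}
By linearity assume $G'\ge0$ and $\varphi\ge0$, so that $S$ is convex and Lipschitz. It suffices to prove ``$\le$'', because reversing time and the sign of $J$ then gives ``$\ge$''. We use the notation~\eqref{eq:Zpq}.

\emph{Step 1: regularization in time.} Fix $y_s\in C^1(\overline\Omega;K^\circ)$. For $h>0$ let $y$ solve $h\partial_ry=w-y$ for $r\in(s,t)$ with this initial value. Then $y$ takes values in $K^\circ$, and $y\to w$ in $L^1(s,t;W^{1,1})$ as $h\to0$. We claim that $V\coloneqq\nabla y/\sigma(y)$ satisfies
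\begin{equation}\label{eq:key}
ZV\to p\qquad\text{in }L^2((s,t)\times\Omega).
\end{equation}
Note that the weight $Z$ is that of $w$, and not that of $y$.

For a.e.\ $x$ the pair $(y,\nabla y)$ is absolutely continuous in time. Put $i=|\nabla y|^2/(2\sigma(y))$. Concavity gives $\sigma'(y)(w-y)\ge\sigma(w)-\sigma(y)$, and hence
\begin{align*}
h\partial_ri&=V\cdot(\nabla w-\nabla y)-\tfrac12|V|^2\sigma'(y)(w-y)\\
&\le V\cdot\nabla w-\tfrac12\sigma(w)|V|^2-i=\tfrac12|p|^2-i-\tfrac12|ZV-p|^2 .
\end{align*}
Integrating, we find
\[
\frac12\int_s^t\!\!\int_\Omega|ZV-p|^2\le h\,\calI(y_s)+\int_s^t\bigl(\calI(w_r)-\calI(y_r)\bigr)\dd r .
\]
By Fatou's lemma the upper limit of the right-hand side is at most zero, which proves~\eqref{eq:key}. For $\psi\coloneqq G(y)\varphi$ we have $\nabla\psi=\varphi\,(G'\sigma)(y)V+G(y)\nabla\varphi$. Since $G$ and $G'\sigma$ are bounded and continuous,
\begin{equation}\label{eq:key2}
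Z\nabla\psi\to Z\nabla\bigl(G(w)\varphi\bigr)\qquad\text{in }L^2((s,t)\times\Omega).
\end{equation}

\emph{Step 2: testing.} Fix $h$. Since $\psi^\delta\in W^{1,1}(s,t;C^1(\overline\Omega))$, the continuity equation gives
\[
\int_s^t\!\!\int_\Omega J\cdot\nabla\psi^\delta=\Bigl[\int_\Gamma\ub\,\psi^\delta\Bigr]_s^t-\int_s^t\!\!\int_\Gamma\ub\,(\partial_r\psi)^\delta .
\]
As $\delta\to0$, the left-hand side converges by Lemma~\ref{lem:test}(a), \eqref{eq:H1} and dominated convergence in time. The bracket converges because $\psi$ is bounded. The function $\partial_r\psi=\varphi G'(y)(w-y)/h$ is bounded below, since $w\ge0$ and $G'$ has compact support. At the boundary Lebesgue points of $w_r$ and $y_r$, its mollification converges to
\[
\varphi\,G'(\tr y)\bigl(P(\ub)-\tr y\bigr)/h=\partial_r\tr\psi .
\]
As $\ub\ge0$ is integrable, Fatou's lemma yields
\[
\int_s^t\!\!\int_\Omega J\cdot\nabla\psi\le\Bigl[\int_\Gamma\ub\tr\psi\Bigr]_s^t-\int_s^t\!\!\int_\Gamma\ub\,\partial_r\tr\psi .
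\]
Put $c=P^{-1}(\tr y)$. Then $(\ub-c)\,\partial_r\tr\psi\ge0$ and $c\,\partial_r\tr\psi=\varphi\,\partial_r(cS'(c)-S(c))$. Using the convexity of $S$ at time $t$, we arrive at
\begin{align*}
\int_s^t\!\!\int_\Omega J\cdot\nabla\psi&\le\Bigl[\int_\Gamma\varphi\bigl(S(c)+S'(c)(\ub-c)\bigr)\Bigr]_s^t\\
&\le\int_\Gamma\varphi S(\ub_t)-\int_\Gamma\varphi\bigl(S(c_s)+S'(c_s)(\ub_s-c_s)\bigr).
\end{align*}
Let $h\to0$ using~\eqref{eq:key2}. Then choose initial values $y_s$ for which $c_s\to\ub_s$ in $L^1(\Gamma)$.
\end{proof}

We call $\ub$ a \emph{weak solution} of~\eqref{eq:DtN} if it has a lift with $J=-\nabla w$.

\begin{theorem}[Result~\ref{res:GS}, chain rule]\label{thm:chain}
Let $\sfE(\ub_0)<\infty$ and let $(w,J)$ be a lift of $\ub$. Then $t\mapsto\sfE(\ub_t)$ is absolutely continuous, and
\begin{equation}\label{eq:chain}
\sfE(\ub_t)-\sfE(\ub_0)+\int_0^t\calA(w_r,J_r)\dd r=\frac12\int_0^t\!\!\int_\Omega\frac{|J+\nabla w|^2}{\sigma(w)} .
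\end{equation}
In particular $\calL^0_T(\ub)\ge0$, with equality if and only if $\ub$ is a weak solution.
\end{theorem}

\begin{proof}
Apply~\eqref{eq:ren} with $\varphi=1$ and $G=\chi_N\circ F$, where $\chi_N(0)=0$ and $\chi_N'\in C_c(\R;[0,1])$ equals $1$ on $[-N,N]$. Normalize $S_N(u_\circ)=0$. Then $0\le S_N\le E$ and $S_N\to E$ pointwise, so $\int_\Gamma S_N(\ub_t)\to\sfE(\ub_t)$ for every $t$. Since $J\cdot\nabla G(w)=\chi_N'(F(w))\,p\cdot q$, dominated convergence gives $\sfE(\ub_t)-\sfE(\ub_0)=\int_0^t\int_\Omega p\cdot q$. This is~\eqref{eq:chain}. The last claim follows from~\eqref{eq:lift}.
\end{proof}

\subsection{Recovery sequences}

We first move a curve away from the degenerate values, at the price of a small source $f$ in the continuity equation. The source is then removed by $L^1$-contraction.

\begin{lemma}[Truncation]\label{lem:trunc}
Let $\sfE(\ub_0)+\calD^0_T(\ub)<\infty$, let $(w,J)$ be optimal in~\eqref{eq:lift}, and put $u=P^{-1}(w)$. Let $\delta>0$ and let $I_0\subset K^\circ$ be a compact interval containing $u_\circ$. There is $S\in C^1(K)$ with compact range in $K^\circ$, $0\le S'\le1$ and $S=\mathrm{id}$ on $I_0$, with the following properties. The functions $\tilde u\coloneqq S(u)$ and $\tilde J\coloneqq S'(u)J$ lie in $L^2(0,T;H^1)$ and $L^2$, the curve $S(\ub_t)$ is continuous in $L^2(\Gamma)$, and
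\begin{equation}\label{eq:source}
\int_\Gamma\bigl(S(\ub_t)-S(\ub_s)\bigr)\varphi=\int_s^t\!\!\int_\Omega\bigl(\tilde J\cdot\nabla\varphi+f\varphi\bigr)\qquad\text{for all }\varphi\in H^1\cap L^\infty ,
\end{equation}
where
\[
\norm f_1\le\delta,\qquad\sup_t\norm{S(\ub_t)-\ub_t}_1\le\delta,\qquad
\frac12\int_0^T\!\!\int_\Omega\frac{|\tilde J+\nabla P(\tilde u)|^2}{m(\tilde u)}\le\calL^0_T(\ub)+\delta .
\]
\end{lemma}

\begin{proof}
Let $D=\calD^0_T(\ub)$ and $N,n\in\mathbb N$. Divide $(N,2N]$ into $n$ equal intervals. For one of them, say $(\mu,\mu']$, the set $\Lambda=\{\mu<|F(w)|\le\mu'\}$ satisfies $\iint_\Lambda(|p|^2+|q|^2)\le2D/n$. Choose $\chi\in C^1(\R;[0,1])$ equal to $1$ on $[-\mu,\mu]$ and to $0$ outside $[-\mu',\mu']$, with $|\chi'|\le2n/N$. Define $S$ by $S'=\chi\circ E'$ and $S(u_\circ)=u_\circ$. It is the identity on $\{|E'|\le N\}$ and takes values in $\{|E'|\le2N\}$. Since $S'$ has compact support in $K^\circ$, the functions $\nabla\tilde u$ and $\tilde J$ are square integrable.

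Proposition~\ref{prop:ren} gives~\eqref{eq:source} with $f=\chi'(F(w))\,p\cdot q$, first for Lipschitz $\varphi$ and then by bounded approximation. We have $\norm f_1\le2D/N$, whatever the value of $n$. The proposition also applies to $S^2$. Thus $S(\ub_t)$ is weakly continuous in $L^2(\Gamma)$ with continuous norm, hence continuous. By Theorem~\ref{thm:chain} the $\ub_t$ have bounded energy, so $\sup_t\norm{S(\ub_t)-\ub_t}_1\to0$ as $N\to\infty$, uniformly in $n$. Fix $N$ large.

The last integrand equals $|p+q|^2$ where $|F(w)|\le\mu$, is at most $C_N(|p|^2+|q|^2)$ on $\Lambda$, and vanishes elsewhere. By~\eqref{eq:chain}, half its integral is at most $\calL^0_T(\ub)+C_ND/n$. Take $n$ large.
\end{proof}

\begin{theorem}[Result~\ref{res:EDP}, upper limit]\label{thm:limsup}
Let $\sfE(\ub_0)+\calD^0_T(\ub)<\infty$. There are curves in $\CE^\eps_T$ that satisfy~\eqref{eq:bounds} and
\[
\sup_t\norm{\ub^\eps_t-\ub_t}_1\to0,\qquad\calE^\eps_0\to\sfE(\ub_0),\qquad\calE^\eps_T\to\sfE(\ub_T),\qquad\calD^\eps_T\to\calD^0_T(\ub).
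\]
\end{theorem}

\begin{proof}
\emph{Step 1: choice of the control.} Fix $\delta>0$ and take $S,\tilde u,\tilde J,f$ from Lemma~\ref{lem:trunc}. Extend $\tilde u$ evenly and $\tilde J,f$ oddly across $t=0$ and $t=T$, and mollify in time to obtain $\hat u,\hat J,\hat f$. Put
\[
g\coloneqq\frac{\hat J+\nabla P(\hat u)}{\sqrt{m(\hat u)}},\qquad\hat\jmath\coloneqq\partial_t\tr\hat u .
\]
The function $\hat u$ takes values in $S(K)$, and all time derivatives of $\hat u$ and $\tr\hat u$ are bounded. As the mollification parameter tends to zero, $(\hat u,\hat J,\hat f)$ converges in $L^2(0,T;H^1)\times L^2\times L^1$, and so $g$ converges in $L^2$. We fix the parameter so small that
\[
\norm{\hat f}_1\le2\delta,\qquad\sup_t\norm{\tr\hat u_t-S(\ub_t)}_1\le\delta,\qquad\tfrac12\norm g_2^2\le\calL^0_T(\ub)+2\delta .
\]
Choose $I$ and $B$ as in Lemma~\ref{lem:control} with $B=\sqrt m$ on $S(K)$. Then $\hat J=-\nabla P(\hat u)+B(\hat u)g$. Let $(u^\eps,\ub^\eps,J^\eps,j^\eps)$ be the curve of that lemma with initial data $(u_\circ,S(\ub_0))$. Since $S(r)$ lies between $u_\circ$ and $r$, we have $\calE^\eps_0\le\sfE(\ub_0)$, and therefore
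\begin{equation}\label{eq:upper}
\calE^\eps_t+\calD^\eps_t\le\sfE(\ub_0)+\calL^0_T(\ub)+2\delta\qquad\text{for all }t .
\end{equation}

\emph{Step 2: comparison.} For small $\eps$ define $c^\eps$ on $[0,T]\times\Gamma$ by $\hat\jmath=\kappa_\eps(P(\tr\hat u)-P(c^\eps))$. Then $c^\eps\to\tr\hat u$ and $\partial_tc^\eps\to\hat\jmath$ uniformly. By~\eqref{eq:CE} and~\eqref{eq:source}, for $\varphi\in H^1\cap L^\infty$,
\begin{align*}
\eps\skp{\partial_t(u^\eps-\hat u),\varphi}&=\int_\Omega(J^\eps-\hat J)\cdot\nabla\varphi-\int_\Gamma(j^\eps-\hat\jmath)\varphi-\int_\Omega(\hat f+\eps\partial_t\hat u)\varphi,\\
\partial_t(\ub^\eps-c^\eps)&=(j^\eps-\hat\jmath)+(\hat\jmath-\partial_tc^\eps).
\end{align*}
Test the first equation with $\sgn_\theta(u^\eps-\hat u)$ and the second with $\sgn(\ub^\eps-c^\eps)$, add, and let $\theta\to0$. Lemma~\ref{lem:Kato} disposes of the interior flux. With $X=P(\tr u^\eps)-P(\tr\hat u)$ and $Y=P(\ub^\eps)-P(c^\eps)$, the exchange terms add up to
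\[
-\int_\Gamma\kappa_\eps(X-Y)(\sgn X-\sgn Y)\le0 .
\]
Hence
\[
\sup_t\norm{\ub^\eps_t-c^\eps_t}_1\le\norm{S(\ub_0)-c^\eps_0}_1+\norm{\hat f}_1+o(1)\le3\delta+o(1),
\]
and so $\limsup_\eps\sup_t\norm{\ub^\eps_t-\ub_t}_1\le5\delta$.

\emph{Step 3: conclusion.} Let $\delta=\delta(\eps)$ tend to zero sufficiently slowly. Then $\ub^\eps\to\ub$ as claimed. From~\eqref{eq:upper} we get~\eqref{eq:bounds} and $\limsup(\calE^\eps_T+\calD^\eps_T)\le\sfE(\ub_T)+\calD^0_T(\ub)$. Together with $\calE^\eps_0\le\sfE(\ub_0)$ and Theorem~\ref{thm:liminf}, this proves the three remaining limits.
\end{proof}

\subsection{Solutions of the limit problem}

\begin{theorem}[Result~\ref{res:GS}, well-posedness]\label{thm:sol}
For every $\ub_0$ with $\sfE(\ub_0)<\infty$ there is exactly one curve starting at $\ub_0$ with $\calL^0_T(\ub)=0$. Every family of EDI-solutions with well-prepared initial data converges to it, weakly in $L^1(\Gamma)$ at each time.
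\end{theorem}

\begin{proof}
By Theorems~\ref{thm:comp}, \ref{thm:liminf} and~\ref{thm:chain}, such a family is precompact and all its limits satisfy $\calL^0_T=0$. One such family is given by Lemma~\ref{lem:control} with $g=0$, $u^\eps_0=u_\circ$, and $\ub^\eps_0$ the projection of $\ub_0$ onto compact intervals that contain $u_\circ$ and exhaust $K^\circ$. This proves existence. If the datum takes values in a compact interval $I\subset K^\circ$ containing $u_\circ$, we may keep this interval fixed and obtain a solution $\ub'$ with values in $I$.

For uniqueness it suffices to show that any solution $\ub$ of finite initial energy and any such $\ub'$ satisfy
\begin{equation}\label{eq:contr}
\norm{\ub_t-\ub'_t}_1\le\norm{\ub_0-\ub'_0}_1 ,
\end{equation}
because $\ub'_0$ can be taken arbitrarily close to $\ub_0$.

By~\eqref{eq:chain}, optimal lifts satisfy $J=-\nabla w$ and $J'=-\nabla w'$. For a.e.\ $t$ the function $w'_t$ is harmonic and $\sqrt{w'_t}\in H^1$. So $w'_t\in W^{1,r}$ for some $r>1$, and its trace, being bounded, lies in $H^{1/2}$. The Dirichlet problem is uniquely solvable in $W^{1,r}$, since $\Omega$ is smooth and $\pi\in C^1$. Thus $w'_t=\calU P(\ub'_t)$, and $u'=P^{-1}(w')\in L^2(0,T;H^1)$ takes values in $I$.

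Apply Lemma~\ref{lem:trunc} to $\ub$ with $I_0$ a neighbourhood of $I$. The curve $\ub'=S(\ub')$ is continuous in $L^2(\Gamma)$ by the argument given there. Where $|\tilde u-u'|$ is small we have $\tilde u=u$ and $\tilde J=-\nabla P(\tilde u)$. Subtract the continuity equation of $\ub'$ from~\eqref{eq:source}, mollify in time as above, and test with $\sgn_\theta$ of the mollified difference $\tilde u-u'$. Remove the mollification and then let $\theta\to0$. Lemma~\ref{lem:Kato} with $g=0$ gives $\norm{S(\ub_t)-\ub'_t}_1\le\norm{S(\ub_0)-\ub'_0}_1+\delta$. Letting $\delta\to0$ proves~\eqref{eq:contr}.
\end{proof}

\section{The dissipation potential of the cell problem}

\subsection{Duality and splitting}

For $\wb\in L^1(\Gamma;K)$ and $\eta\in H^{1/2}(\Gamma)\cap L^\infty(\Gamma)$ define
\[
\sfS(\wb)\coloneqq\sfM(\wb,0),\qquad
\sfB(\wb,\eta)\coloneqq\sup_{\substack{\calI(w)<\infty\\\tr w=\wb}}\ \inf_{\substack{\xi\in H^1\cap L^\infty\\\tr\xi=\eta}}\Bigl\{\frac12\int_\Omega\sigma(w)|\nabla\xi|^2-\calI(w)\Bigr\}.
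\]
If $\sfS(\wb)<\infty$, we put $\sfR(\wb,\cdot)\coloneqq\sfM(\wb,\cdot)-\sfS(\wb)$ and $\sfR^*(\wb,\cdot)\coloneqq\sfB(\wb,\cdot)+\sfS(\wb)$. The notation is justified by the following theorem. We shall use the function $H\coloneqq\sqrt\sigma\circ\Phi^{-1}$, which is concave and Lipschitz because $H'\circ\Phi=\sigma'/2$.

\begin{theorem}[Result~\ref{res:GS}, duality splitting]\label{thm:split}
We have $\sfS(\wb)=\frac12\sfQ(\Phi(\wb),\Phi(\wb))$ if $\Phi(\wb)\in H^{1/2}(\Gamma)$, and $\sfM(\wb,\cdot)\equiv\infty$ otherwise. In the first case the following hold.
\begin{enumerate}[label=(\roman*),nosep]
\item $\sfR(\wb,\cdot)$ is non-negative, even, convex and weakly-$*$ lower semicontinuous, and vanishes at $0$. Its conjugate on $C^1(\Gamma)$ is $\sfR^*(\wb,\cdot)$, which is finite there, and
\begin{equation}\label{eq:nogap}
\sfM(\wb,\jb)=\sup_{\eta\in C^1(\Gamma)}\bigl\{\skp{\jb,\eta}-\sfB(\wb,\eta)\bigr\}.
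\end{equation}
\item If $\wb=P(\ub)$ takes values in a compact subset of $K^\circ$, then
\[\sfM(\wb,\jb)=\sfR(\wb,\jb)+\sfR^*\bigl(\wb,-E'(\ub)\bigr).\]
\item In general, $\sfS(\wb)=\lim_N\sfR^*(\wb_N,-F(\wb_N))$, where $\wb_N$ is the projection of $\wb$ onto $\{|F|\le N\}$. Thus $\sfS$ is the lower semicontinuous envelope in $L^1(\Gamma)$ of the slope in~(ii).
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly $\sfM(\wb,\cdot)\ge\sfS(\wb)=\inf\{\calI(w):\tr w=\wb\}$. Since $(\Phi^{-1})'=H$ grows at most linearly, the substitution $v=\Phi(w)$ is a bijection from $\{\calI<\infty\}$ onto $H^1(\Omega;\Phi(K))$, and $\calI(w)=\frac12\norm{\nabla v}_2^2$. The harmonic extension of $\Phi(\wb)$ takes values in $\Phi(K)$. This proves the first assertion.

(i) The properties of $\sfR$ follow from those of $\calA$ and Lemma~\ref{lem:static}. Fix an admissible $w$ and an extension $\xi_0\in C^1(\overline\Omega)$ of $\eta$. The field $Zq$ is divergence-free exactly if $q$ is orthogonal in $L^2$ to $Z\nabla C_c^\infty(\Omega)$. By orthogonal projection,
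\[
\sup_{Zq\text{ divergence-free}}\int_\Omega\Bigl(Zq\cdot\nabla\xi_0-\frac12|q|^2\Bigr)=\inf_{\xi\in\xi_0+C_c^\infty(\Omega)}\frac12\int_\Omega Z^2|\nabla\xi|^2 .
\]
By Lemma~\ref{lem:test}(b), on the left we may replace $\xi_0$ by any $\xi\in H^1\cap L^\infty$ with trace $\eta$ and $Z\nabla\xi\in L^2$. So the infimum does not decrease when taken over all such $\xi$. Subtracting $\calI(w)$ and maximizing over $w$ shows that $\sfB(\wb,\cdot)$ is the conjugate of $\sfM(\wb,\cdot)$. It is finite by Lemma~\ref{lem:small}(a), and~\eqref{eq:nogap} is the Fenchel--Moreau theorem.

(ii) We show $\sfB(\wb,-F(\wb))=0$ by the argument of~\cite{HPS}. For any admissible $w$, a truncation of $-F(w)$ is an admissible $\xi$ with $\frac12\int_\Omega\sigma(w)|\nabla\xi|^2\le\calI(w)$. For $w=\calU\wb$ the field $\sigma(w)\nabla F(w)=\nabla w$ is divergence-free. So $\xi=-F(w)$ attains the infimum, with value zero.

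(iii) Projecting competitors gives $\sfS(\wb_N)\le\sfS(\wb)$. Since $\sfS$ is lower semicontinuous by Lemma~\ref{lem:static}, the claim follows from~(ii).
\end{proof}

\subsection{Solution of the cell problem for zero-range mobilities}

The Doob--Na\"im formula states that there is a symmetric kernel $k\ge0$ with
\begin{equation}\label{eq:DN}
\sfQ(f,g)=\frac12\iint_{\Gamma\times\Gamma}\bigl(f(x)-f(x')\bigr)\bigl(g(x)-g(x')\bigr)\,k(x,x'),\qquad f,g\in H^{1/2}(\Gamma).
\end{equation}
See~\cite{Doob} for constant $\pi$ and~\cite[Theorem~5.8]{KM} in general. There the formula is written with respect to harmonic measure, which in our setting is equivalent to $\omega$.

The next proof rests on the classical Hopf--Cole substitution. For $d=1$ the resulting formula is in~\cite{LMPR} for $\beta=1$ and in~\cite{FM} for all $\beta$; for related computations in the physics literature see~\cite{BD,VH}.

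\begin{theorem}[Result~\ref{res:cosh}, the $\cosh$ formula]\label{thm:cosh}
Let $\sigma(w)=\beta w$. Then~\eqref{eq:cosh} holds whenever $\sqrt{\wb}\in H^{1/2}(\Gamma)$ and $\eta\in C^1(\Gamma)$.
\end{theorem}

\begin{proof}
Since $\calA$ is proportional to $1/\beta$, we may take $\beta=1$. Put $\bar z=\sqrt\wb$ and $a_\pm=\calU(\bar ze^{\pm\eta/2})$. We claim that
\begin{equation}\label{eq:B}
\sfB(\wb,\eta)=-2\int_\Omega\nabla a_+\cdot\nabla a_- .
\end{equation}
By Theorem~\ref{thm:split}(i), the left-hand side is the supremum of $\skp{\jb,\eta}-\calA(w,J)$ over all $w$ with trace $\wb$ and all divergence-free $J$, with $\jb$ the normal trace of $J$. If $\wb\equiv0$, it vanishes by Lemma~\ref{lem:small}(a) with $\delta=1$. Otherwise $a_\pm$ are positive and continuous in $\Omega$, and $\log(a_+/a_-)$ is bounded by the maximum principle. Hence $z_*\coloneqq\sqrt{a_+a_-}$ lies in $H^1$, has trace $\bar z$, and satisfies $z_*\nabla\log a_\pm\in L^2$.

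For $\zeta\in C_c^\infty(\Omega)$, testing the equation of $a_\pm$ with $\zeta^2/a_\pm$ gives
\begin{equation}\label{eq:ground}
\norm{\zeta\nabla\log a_\pm}_2\le2\norm{\nabla\zeta}_2 ,
\end{equation}
and this extends to $\zeta\in H^1_0$. Let $(w,J)$ be a competitor of finite action. Then $Z=\sqrt w=z_*+\zeta$ with $\zeta\in H^1_0$, and $p=2\nabla Z$. We have the two identities
\begin{equation}\label{eq:two}
\int_\Omega\bigl(Zp\cdot\nabla\log a_\pm-Z^2|\nabla\log a_\pm|^2\bigr)=\int_\Omega\nabla a_+\cdot\nabla a_-,\qquad
\skp{\jb,\eta}=\int_\Omega J\cdot\nabla\log\frac{a_+}{a_-}.
\end{equation}
For $\zeta\in C_c^\infty$ the first integrand is $\nabla a_\pm\cdot\nabla(Z^2/a_\pm)$, and $Z^2/a_\pm-a_\mp$ has compact support. This proves the first identity for such $\zeta$, and~\eqref{eq:ground} extends it to $H^1_0$. For the second, let $\psi=\log(a_+/a_-)-\xi_0$ with a $C^1$ extension $\xi_0$ of $\eta$. The function $z_*\psi\in H^1$ has trace zero, and $\zeta\psi\in H^1_0$ by~\eqref{eq:ground}. So Lemma~\ref{lem:test}(b) applies.

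Expanding the squares and using~\eqref{eq:two}, we find
\[
\calA(w,J)-\skp{\jb,\eta}-2\int_\Omega\nabla a_+\cdot\nabla a_-=\frac14\sum_\pm\int_\Omega\bigl|p\pm q-2Z\nabla\log a_\pm\bigr|^2 .
\]
The right-hand side vanishes for
\[
w=a_+a_-,\qquad J=a_-\nabla a_+-a_+\nabla a_- ,
\]
and this pair is a competitor of finite action. This proves~\eqref{eq:B}. Consequently
\[
\sfR^*(\wb,\eta)=2\sfQ(\bar z,\bar z)-2\sfQ(\bar ze^{\eta/2},\bar ze^{-\eta/2}).
\]
When we insert~\eqref{eq:DN}, the terms $\bar z(x)^2$ and $\bar z(x')^2$ cancel in the integrand. What remains is $\bar z(x)\bar z(x')\bigl(2\cosh\frac{\eta(x)-\eta(x')}2-2\bigr)k(x,x')$, as claimed.
\end{proof}

\subsection{Rigidity of the two-point form}

We say that $\sfR^*$ has \emph{two-point form} if there are a measure $\vartheta$ on $\Gamma\times\Gamma$ and a Borel function $\Psi$ such that
\[
\sfR^*(\wb,\eta)=\int\Psi\bigl(x,x',\wb(x),\wb(x'),\eta(x),\eta(x')\bigr)\,\vartheta(\mathrm dx,\mathrm dx')
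\]
for all $\wb\in C^1(\Gamma;K^\circ)$ and $\eta\in C^1(\Gamma)$, with absolutely convergent integrals. For $d=1$ this is no restriction, since $\Gamma$ has two points.

\begin{theorem}[Result~\ref{res:cosh}, rigidity]\label{thm:rigid}
Let $d\ge2$. Then $\sfR^*$ has two-point form if and only if $K=[0,\infty)$ and $\sigma(w)=\beta w$ for some $\beta>0$.
\end{theorem}

\begin{proof}
Sufficiency is Theorem~\ref{thm:cosh}. We prove necessity.

\emph{Step 1: small forces.} For $\wb\in C^1(\Gamma;K^\circ)$ put $v=\calU\Phi(\wb)$ and $h=H(v)$. The function $h$ is bounded above and away from zero. Let $\sfQ_{\wb}$ be the symmetric bilinear form with $\sfQ_{\wb}(\eta,\eta)=\min\{\norm{h\nabla\xi}_2^2:\tr\xi=\eta\}$. We claim that
\begin{equation}\label{eq:expand}
\lim_{s\to0}s^{-2}\sfR^*(\wb,s\eta)=\tfrac12\sfQ_{\wb}(\eta,\eta).
\end{equation}
Write competitors as $\Phi(w)=v+\zeta$ with $\zeta\in H^1_0$, so that $\calI(w)=\sfS(\wb)+\frac12\norm{\nabla\zeta}_2^2$. The choice $\zeta=0$ gives ``$\ge$''. For an extension $\xi\in C^1(\overline\Omega)$ of $\eta$, the Lipschitz bound on $H$ and Poincar\'e's inequality give $\norm{H(v+\zeta)\nabla\xi}_2\le\norm{h\nabla\xi}_2+C_\xi\norm{\nabla\zeta}_2$. For small $s$ it follows that
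\[
\sfR^*(\wb,s\eta)\le\sup_{r\ge0}\Bigl\{\frac{s^2}2\bigl(\norm{h\nabla\xi}_2+C_\xi r\bigr)^2-\frac{r^2}2\Bigr\}=\frac{s^2\norm{h\nabla\xi}_2^2}{2(1-s^2C_\xi^2)} .
\]
Letting $s\to0$ and minimizing over $\xi$ proves~\eqref{eq:expand}.

\emph{Step 2: three disjoint perturbations.} As $d\ge2$, there are non-negative $\eta_1,\eta_2,\eta_3\in C^1(\Gamma)$ with maximum $1$ and pairwise disjoint supports. Fix $w_0,w_1\in K^\circ$ and let $\wb=w_0+(w_1-w_0)\eta_3$. Any two points miss at least one of the three supports. Hence, if $\sfR^*$ has two-point form, the expression
\[
\sfR^*(\cdot,s\eta_1+s\eta_2)-\sfR^*(\cdot,s\eta_1)-\sfR^*(\cdot,s\eta_2)+\sfR^*(\cdot,0)
\]
takes the same value at $\wb$ and at the constant $w_0$. With $h_0=\sqrt{\sigma(w_0)}$, \eqref{eq:expand} gives
\begin{equation}\label{eq:same}
\sfQ_{\wb}(\eta_1,\eta_2)=h_0^2\,\sfQ(\eta_1,\eta_2).
\end{equation}

\emph{Step 3: the Liouville transform.} Let $\xi_1$ solve $\Div(h^2\pi\nabla\xi_1)=0$ with trace $\eta_1$, and let $\xi_2=\calU\eta_2$. Both functions are bounded and strictly positive in $\Omega$, and $\xi_1\xi_2\in H^1_0$. Since $\tr h=h_0$ on the supports of $\eta_1$ and $\eta_2$, the function $h_0\xi_2/h$ extends $\eta_2$, and $h\xi_1$ extends $h_0\eta_1$. Therefore
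\begin{align*}
\sfQ_{\wb}(\eta_1,\eta_2)&=h_0\int_\Omega h^2\nabla\xi_1\cdot\nabla\frac{\xi_2}h
=h_0\int_\Omega\bigl(\nabla(h\xi_1)\cdot\nabla\xi_2-\nabla h\cdot\nabla(\xi_1\xi_2)\bigr)\\
&=h_0^2\,\sfQ(\eta_1,\eta_2)+h_0\int_\Omega H''(v)|\nabla v|^2\xi_1\xi_2 .
\end{align*}
In the last step we tested the equation of $v$ with $H'(v)\xi_1\xi_2$. Since $H''\le0$, \eqref{eq:same} forces $H''(v)\nabla v=0$. So $H'(v)$ is constant, and taking traces gives $\sigma'(w_0)=\sigma'(w_1)$. Thus $\sigma$ is affine. As it vanishes on $\partial K$ and is positive in $K^\circ$, the theorem follows.
\end{proof}

\section{Discussion}

\subsection*{Connection to the constrained cell formula}

The cell problem of~\cite{HPS} is~\eqref{eq:cell} for $P=\sigma=\mathrm{id}$ with the additional constraint $c\le w\le C$. Averages and limits preserve this constraint. For families that obey it, the proof of Theorem~\ref{thm:liminf} therefore returns their lower limit inequality. The constrained dual potential grows at most quadratically, as shown in~\cite{HPS}, so it is not a $\cosh$ integral. Once the constraint is removed, Theorem~\ref{thm:cosh} gives the $\cosh$ potential of the boundary jump process. Theorem~\ref{thm:rigid} shows that this depends on the mobility and not only on the equation. For simple exclusion, $m=u(1-u)$ and $P=\mathrm{id}$, the limit~\eqref{eq:DtN} is the same linear equation, but for $d\ge2$ the potential has no two-point form.

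\subsection*{What changes without concavity}

It is known from the theory of current fluctuations that time-dependent profiles can be cheaper than stationary ones~\cite{BDGJL}. The following example shows that this happens in our setting.

\begin{proposition}\label{prop:counter}
There is a model satisfying all parts of Assumption~\ref{ass} except the concavity of $\sigma$ for which the lower limit inequality for $\calD^\eps_T$ is false.
\end{proposition}

\begin{proof}
Let $\Omega=(0,1)$, $\pi=1$, $\omega=1$, $K=[0,\infty)$ and $P=\mathrm{id}$. Let $\sigma$ be smooth, with $\sigma(w)\ge w$, equality outside $[2,3]$, and $\sigma(2+\theta)\ge1/\theta$ for a small $\theta>0$. A divergence-free flux is a constant $J$, which we identify with its normal trace.

Take $\wb=(1,1)$. A profile that stays below $2$ has action at least $J^2/4$. A profile that reaches $2$ has action at least $|J|\int|F(w)'|\ge2|J|\log2$. Hence $\sfM(\wb,6)\ge12\log2>8.2$. On the other hand, the constant profile has action $1/2$ for $J=1$. For $J=11$, the trapezoid with slopes $\pm11$ and height $2+\theta$ has action at most $22\log(2+\theta)+61\theta$. For small $\theta$ the mean of these two values is below $8$. Both strict inequalities persist uniformly for $\wb$ near $(1,1)$, with piecewise affine profiles.

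For small $T$, the curve $\ub_t=(1-6t,1+6t)$ thus has $\calD^0_T(\ub)\ge8.2\,T$. It is the uniform limit of curves whose flux alternates between $1$ and $11$ on intervals of equal length. These have lifts with values in $[1/2,3]$ and total action at most $8T$, for which~\eqref{eq:chain} holds by direct differentiation. Steps~1 and~2 of the proof of Theorem~\ref{thm:limsup} apply to such lifts with no truncation and $f=0$, and then use no concavity. A diagonal argument gives curves that satisfy~\eqref{eq:bounds}, converge to $\ub$, and have $\limsup\calD^\eps_T\le8T$.
\end{proof}

\subsection*{What remains open}

We do not claim that concavity of $\sigma$ is necessary for each individual model, and we do not identify the $\Gamma$-limit when the stationary formula fails. Our assumptions also exclude energies whose chemical potential is finite at an endpoint of $K$, such as $E''(u)=u^{r-2}$ with $r>1$. The proof of Lemma~\ref{lem:trunc} needs arbitrarily long intervals of chemical potentials, so recovery sequences for those energies would require a different construction.

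\end{document}
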